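# Uniqueness, thermodynamic stability and low temperature limit of isotropic non-Abelian dyonic black branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all non-extremal black branes of the isotropic dyonic Einstein–Yang-Mills ansatz of Brihaye, Manvelyan, Radu and Tchrakian, for every dimension $d\ge4$ and every gauge coupling. We prove that there is exactly one asymptotically AdS solution for each temperature, boundary magnetic field, and electric charge or chemical potential. Its mass is a strictly convex function of entropy and charge. The AdS solutions fill an interval of horizon values of the magnetic potential, whose endpoints give the only asymptotically Lifshitz branes. At low temperature, neutral branes have entropy proportional to $T^{(d-2)/z}$. Charged branes keep the extremal Reissner–Nordström entropy, with a relative correction proportional to $1/\log^2T$ that depends neither on the charge nor on the magnetic field.

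**Introduction and motivation.–** A constant non-Abelian potential carries a magnetic field, which can be made isotropic in any dimension. In the AdS/CFT correspondence it describes a magnetized medium with no preferred direction. The corresponding black branes of Einstein–Yang-Mills (EYM) theory were first studied in four dimensions [2].

Brihaye, Manvelyan, Radu and Tchrakian [1] extended them to dyonic solutions with gauge group $SO(d+1)$, which they constructed numerically for $4\le d\le10$. They observed a positive heat capacity, checked the first law numerically, and argued that the zero temperature limit is singular. They also found a Lifshitz background in every dimension and conjectured that it supports black branes.

The existence proofs we know of for topological EYM black holes are due to Baxter [3]. They concern $d=4$ and hold near known solutions or for large $|\Lambda|$. Asymptotically Lifshitz branes were found numerically in $d=4$ by Devecioğlu [4], who observed a single critical value of the shooting parameter. Fan and Lü [5] computed the linear modes around this background for $d=4,5$ and found exact charged solutions when the dynamical exponent is $z=d-1$. Related higher dimensional solutions appear in [6].

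The purpose of this work is to settle existence, uniqueness and thermodynamic stability for the EYM branes of [1], with no restriction on the parameters. We also prove the Lifshitz conjecture and determine the low temperature behaviour. The main tool is an identity which writes the second variation of the mass as an integral of squares. It is in the spirit of the relation between canonical energy and thermodynamic stability [7], but is derived here directly.

**The Einstein–Yang-Mills system.–** We set the AdS radius to one and write $n=d-2\ge2$. The coupling is $\alpha^2=4\pi G/\hat g^2$, and the ansatz of [1] is
$$
ds^2=\frac{dr^2}{N}+r^2d\Sigma_n^2-N\sigma^2dt^2,\qquad N=r^2-\frac{m}{r^{n-1}},
$$
$$
A_i^{IJ}=\frac{w}{\hat g}\delta_{[i}^{I}\delta_{d-1]}^{J},\qquad A_t^{IJ}=\frac{V}{\hat g}\delta_{[d}^{I}\delta_{d+1]}^{J},
$$
where $m,\sigma,w,V$ depend on $r$ only. Let $Q$ be the electric integration constant, and put
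$$
\phi=\sqrt2\,\alpha w,\quad U=\sqrt{\tfrac2n}\,\alpha V,\quad q=\sqrt{\tfrac2n}\,\alpha Q,\quad k=\frac{n-1}{2\alpha^2},\quad u=\frac\phi r,\quad E=\frac q{r^n}.
$$
The field equations of [1] become
$$
m_r=r^n\left(E^2+\tfrac12ku^4\right)+Nr^{n-2}\phi_r^2,\qquad \sigma_r=\frac{\sigma\phi_r^2}{r},
$$
$$
(N\sigma r^{n-2}\phi_r)_r=k\sigma r^{n-4}\phi^3,\qquad U_r=\sigma E. \tag{1}
$$

An *AdS black brane* is a solution with a regular horizon, $N(r_H)=0<N_r(r_H)$, with $N>0$ outside it, and with $N/r^2\to1$, $\sigma\to1$, $w\to w_0$ at infinity. We take $V(r_H)=0$. The thermodynamic quantities are
$$
T_H=\frac{\sigma N_r}{4\pi}\Big|_{r_H},\qquad A_H=r_H^n,\qquad \Phi=V(\infty),\qquad Q_e=\frac{\alpha^2Q}{4\pi}.
$$
We also write $\mu=U(\infty)$ and $\phi_0=\phi(\infty)$. The signs of $\phi$ and $q$ can be reversed independently, so in estimates we take both nonnegative.

It is convenient to use the proper distance $\rho$ from the horizon. A prime denotes $d/d\rho$ and a dot denotes $d/d\log r$. Define
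$$
H=\frac{r'}r,\quad P=\frac{\phi'}r,\quad S=\sigma\sqrt N\,r^n,\quad K=\frac{S'}S,\quad W=n+1-E^2-\tfrac12ku^4 .
$$
Then (1) is equivalent to the autonomous system
$$
u'=P-uH,\quad E'=-nHE,\quad H'=W-KH,\quad P'=ku^3-(K-H)P,
$$
$$
K'=-K^2+(n+1)W+nE^2+ku^4+P^2, \tag{2}
$$
with the constraint
$$
W=2KH-(n+1)H^2-P^2. \tag{3}
$$
With $\ell=K-(n+1)H$ and $j=\ell-uP$, these equations give
$$
(SH)'=SW,\quad \Big(\frac{SP}r\Big)'=\frac{kSu^3}r,\quad (SuP)'=S(ku^4+P^2),\quad (Sj)'=nSE^2, \tag{4}
$$
$$
H'=\ell H-P^2=jH-Pu',\qquad \Big(\frac HS\Big)'=-\frac{(n+1)H^2+P^2}S,
$$
$$
(H^2)^{\textstyle\cdot}=W-(n+1)H^2-P^2. \tag{5}
$$

At the horizon, $H$, $P$ and $K-1/\rho$ vanish. In the variables $X=(u,E,H,P,K-1/\rho)$, the system (2) reads $\rho X'=-DX+\rho f(X)$, with $f$ polynomial and $D=\mathrm{diag}(0,0,1,1,2)$. By Proposition 1 of [8], such a system has a unique regular solution for each $(u_H,E_H)$, analytic in $\rho$ and in these data. This holds for any sign of $W_H$.

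The difference $\mathcal C$ of the two sides of (3) obeys $\mathcal C'=-2K\mathcal C$, so it vanishes. By uniqueness, $u,E$ are even in $\rho$ and $H,P,K$ are odd. Non-extremal horizons are those with $W_H>0$, and $4\pi T_H=\sigma_Hr_HW_H$. The last equation in (4) integrates to
$$
Sj=\theta+nqU,\qquad \theta=S'(0)=2\pi T_HA_H . \tag{6}
$$

**Embedded Abelian solutions.–** For $\phi_H=0$ one obtains the Reissner–Nordström–AdS brane,
$$
\phi=0,\qquad \sigma=1,\qquad m=M_0-\frac{q^2}{(n-1)r^{n-1}} .
$$
It is non-extremal when $r_H>r_e$, where
$$
r_e^n=A_e=\frac{|q|}{\sqrt{n+1}} .
$$
The degenerate data $u_H=W_H=0$ give $AdS_2\times R^n$, with $r=r_e$ and
$$
K=K_0\coth K_0\rho,\qquad K_0=\sqrt{n(n+1)}.
$$

**Non-Abelian solutions.–** The function
$$
F(X)=k\Big(X+\frac X{n+X}+\frac{X^2}2\Big)-(n+1)
$$
has positive derivative on $X\ge0$ and exactly one positive zero, which we call $z-1$. The Lifshitz background of [1] is the fixed point
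$$
E=j=0,\qquad u^2=u_L^2=z-1,\qquad P=uH,\qquad H^2=\frac{k(z-1)}{n+z-1},
$$
for which $\sigma\propto r^{z-1}$. The AdS fixed point is $E=j=u=P=0$, $H=1$.

We shall prove the following statements for all $d\ge4$ and $\alpha>0$.

**(A)** *For every $T_H>0$ and all real $Q,w_0$ there is exactly one AdS black brane, and it depends analytically on these parameters. The same is true with $\Phi$ in place of $Q$.*

**(B)** *At fixed $w_0$, mass differences are finite and obey $G\,dM=\frac14T_H\,dA_H+\Phi\,dQ_e$. Every nonzero variation at fixed $w_0$ satisfies*
$$
\tfrac14\,\delta T_H\,\delta A_H+\delta\Phi\,\delta Q_e>0. \tag{7}
$$
*Thus $M$ is strictly convex in $(A_H,Q_e)$.*

**(C)** *For each $E_H^2<n+1$ there is a number $u_*>0$, with $W_H>0$ at $u_H=u_*$, which classifies the non-extremal horizon data. The solution is an AdS black brane if $|u_H|<u_*$. It is asymptotically Lifshitz if $|u_H|=u_*$. If $|u_H|>u_*$, then $r$ stays bounded.*

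**(D)** *Let $T_H\to0$ at fixed $Q$ and $w_0\ne0$, and let $\simeq$ mean that the ratio tends to one. For $Q=0$ there is a constant $c=c(d,\alpha)>0$ such that*
$$
A_H\simeq c\,|w_0|^{d-2}\big(T_H/|w_0|\big)^{(d-2)/z}. \tag{8}
$$
*For $Q\neq0$,*
$$
w_H^2\simeq\frac{(d-1)(d-2)\,r_e^2}{2(d-3)\,|\log T_H|},\qquad
\frac{A_H}{A_e}-1\simeq\frac{(d-1)(d-2)^2\,\alpha^2}{8(d-3)\log^2T_H}. \tag{9}
$$

We start with the behaviour of a single solution with $u_H>0$ and $W_H>0$. By (4) and (6), $u$, $P$ and $j$ are positive. In particular $\phi$ increases, as noticed in [1]. We call the solution *global* if $W>0$ on its whole interval of existence. In that case $H>0$ by (4).

Suppose first that $W$ has a zero. Up to its first zero $H$ is positive, and
$$
\dot W=2nE^2-2ku^3\dot u,\qquad \ddot u=u+\frac{ku^3-WP/H}{H^2}.
$$
At that zero $\dot W\le0$, so $\dot u\ge0$. While $W\le0$ and $H>0$ we have $\ddot u>0$, so $u^3\dot u$ increases while $E^2$ does not. Hence $W$ becomes negative and keeps decreasing.

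Since $(SH)^{\textstyle\cdot}=\sigma r^{n+1}W$ and $\sigma$ increases, $H$ can stay positive only over a bounded range of $r$. By (5) it cannot become positive again. Therefore *a solution which is not global has bounded $r$*.

Such solutions have $W<0$ somewhere, so their data form an open set. Moreover, if $W_H=0$ and $u_H\ne0$, then $W=-\frac12k^2u_H^6\rho^2+\dots$. So non-extremal data close to such a point are not global either.

Now let the solution be global. Put $R=P/u^2$ and $B=\ell+(n-2)H>0$. Using $\ell>uP$, we find
$$
(P/u)'<u^2\left(k-P^2/u^2\right),\qquad R'=u(k-2R^2)-BR. \tag{10}
$$
Both $P/u$ and $R$ start from zero, so
$$
P^2<ku^2,\qquad P^2<\tfrac12ku^4. \tag{11}
$$
The condition $W>0$ bounds $u$ and $E$, and (5) gives $H<1$. Also $j'\le nE^2-j^2$. Thus the solution exists for all $\rho$ and is bounded for $\rho\ge1$.

If $r$ were bounded, $u$ would be bounded below. The equation for $P$ would then bound $P$ below at large $\rho$, and $\phi=ru$ would diverge, which is impossible. Hence $r\to\infty$, $E\to0$ and $j\to0$.

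The limit set of the orbit is therefore a compact invariant subset of $\{E=j=0\}$. On this surface (2) and (3) reduce to
$$
u''+(n+1+u^2)Hu'=\frac{u(n+u^2)}{n+1+u^2}\left(F(u^2)-u'^2\right),
$$
$$
(n+1+u^2)H^2=W+u'^2. \tag{12}
$$
At the maximum of $u$ on the limit set we have $u'=0$ and $u''\le0$, so this maximum is at most $u_L$. Similarly, the minimum is either zero or at least $u_L$. So the limit set either is the Lifshitz point or contains the AdS point.

The AdS point is a sink, with eigenvalues $-1,-n,-n,-n-1$ in the variables $(u,P,E,j)$. Near it, $(\log\phi)'=Ru$ and $(\log\sigma)'=P^2/H$ are integrable. After rescaling $t$ we obtain an AdS black brane. Thus *every global solution is asymptotically AdS or Lifshitz*, and the AdS data form an open set. The convergence argument used only that the orbit is bounded, with $u>0$ and $P,H,j\ge0$.

The Lifshitz point is a hyperbolic saddle. With respect to $\log r$, its eigenvalues are $-n$ for $E$, $-(n+z)$ for $j$, and two eigenvalues coming from (12). Since $dF/dX>0$, the latter have the form $\lambda_+>0$ and $-(n+z)-\lambda_+$, in agreement with [5] for $d=4,5$.

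Consider the branch of the unstable manifold with $u<u_L$. It has $u'<0$ throughout, because (12) gives $u''<0$ whenever $u'=0$ and $0<u<u_L$. Positivity of $u,P,H$ and the bounds (11) persist along it. It therefore ends at the AdS point, and we call it the *domain wall*.

**A bound on the magnetic potential.–** We need one sharper estimate: every global solution with $u_H>0$ satisfies
$$
(n-1)P^2<ku^4. \tag{13}
$$
For $n\le3$ this follows from (11). For $n\ge4$ we show in three steps that $R^2<k/n$.

First, compare the integrals for $Sj$ and $SP/r$ given by (4). The ratio of their integrands is $nq^2r^{4-2n}/(k\phi^3)$, which does not increase. Since $\theta>0$, it follows that
$$
jku^3>nE^2P. \tag{14}
$$

Second, $\Delta=j(\ell+H)-nE^2$ is positive near the horizon. At a first zero of $\Delta$, the field equations give
$$
\Delta'=j\left[nH^2+jH+u(ku^3-\ell P)\right].
$$
At the same point (14) reads $ku^3>(\ell+H)P$, so $\Delta'>0$, a contradiction. Hence $\Delta>0$ everywhere, which is equivalent to
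$$
j'<-nHj. \tag{15}
$$

Third, consider a point where $R^2\ge k/n$ and $R'\ge0$. By (10),
$$
(n-2)uR^2\ge u(k-2R^2)>(n-2)HR,
$$
so $u'=u(uR-H)>0$. If in addition $R'=0$, then $(uP)'=3Pu'$, and (5), (15) give $B'<(5-n)Pu'$. Since $B>uP$,
$$
R''=R\left(\frac{Bu'}u-B'\right)>(n-4)RPu'\ge0 .
$$
Thus, once $R^2$ reaches $k/n$, both $R$ and $u$ increase forever. This excludes the AdS limit, where $u\to0$. It also excludes the Lifshitz limit, where $R^2\to k/(n+z-1)<k/n$. This proves (13).

**An identity for static perturbations.–** We compare neighbouring solutions at equal values of the volume coordinate $\tau=\int_0^\rho S\,d\rho$. The horizon is then always at $\tau=0$, and the variation $\delta$ commutes with $S^{-1}d/d\rho$. Define
$$
\beta=\delta\log r,\qquad a=\delta\log S,\qquad x=aH-\delta H,\qquad y=\delta P-aP,
$$
and the background functions
$$
\gamma=\frac{r^nU}S,\qquad \lambda=1-n\gamma^2 .
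$$
One has $\gamma(0)=0$, $\gamma'=E-(\ell+H)\gamma$ and $j=\theta/S+nE\gamma$. On a global solution this gives $\gamma\ge0$ and $\gamma'\le E\lambda-H\gamma$. Hence $0<\lambda\le1$.

Varying (2), (4), (5) and the equation $(r^nU)'=SE+nHr^nU$, we obtain
$$
\begin{aligned}
&\beta'=-x,\qquad (\delta u)'=y-H\delta u+ux,\qquad (Sx)'=2S(\ell x+Py),\\
&[\delta(SP)]'=S\left(3ku^2\delta u+Hy-Px+2aHP\right),\qquad \delta(SP)=S(y+2aP),\\
&a'=-(n+1)x+P\delta u+uy-2aj+\delta(Sj)/S,\\
&(\delta E)'=-nH\delta E+nEx,\qquad [\delta(r^nU)]'=S\,\delta E+nH\delta(r^nU)-nS\gamma x .
\end{aligned}
$$
The equation for $a$ comes from $dS/d\tau=K$. Now set $\Omega=\Omega_1+\Omega_2+\Omega_3$, where
$$
\begin{aligned}
\Omega_1&=\delta u\,\delta(SP)-Sax,\\
\Omega_2&=\delta E\,\delta(r^nU)-\beta\,\delta\theta+n\theta\beta^2,\\
\Omega_3&=nS\left[\lambda x\beta+(n\gamma^2H+uP)\beta^2\right].
\end{aligned}
$$
We differentiate, using $Sj=\theta+nE\,r^nU$ for $\Omega_2$, and (3), (4) for $\Omega_3$:
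$$
\begin{aligned}
\Omega_1'/S&=y^2+3ku^2\delta u^2-2Px\,\delta u+(n+1)x^2-x\,\delta(Sj)/S,\\
\Omega_2'/S&=\delta E^2-2n\gamma x\,\delta E-2n(j-nE\gamma)\beta x+x\,\delta(Sj)/S,\\
\Omega_3'/S&=2n\lambda Py\beta-n\lambda x^2+2n(j-nE\gamma)\beta x\\
&\quad+n\beta^2\left[ku^4+\lambda P^2+n(n-1)\gamma^2H^2+2nE\gamma H\right].
\end{aligned}
$$
Here $\delta u^2$ and $\delta E^2$ denote the squares of the variations. The sum is
$$
\begin{aligned}
\frac{\Omega'}S={}&(y+n\lambda P\beta)^2+(x-P\delta u)^2+(\delta E-n\gamma x)^2+(3ku^2-P^2)\,\delta u^2\\
&+n\beta^2\left[ku^4-\lambda(n\lambda-1)P^2+n(n-1)\gamma^2H^2+2nE\gamma H\right].
\end{aligned}\tag{16}
$$

We have $\lambda(n\lambda-1)\le n-1$. So, by (11) and (13), *every term in (16) is nonnegative on a global solution*. If $u_H\ne0$, then $\Omega'\equiv0$ forces $\delta u=\beta=x=\delta E=0$, so that $\delta r_H=\delta\phi_H=\delta q=0$.

The functions $r,u,U,S^2,SH,SP$ are analytic in $\tau$ at the horizon, and the last four vanish there. Therefore
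$$
\Omega(0)=-\beta_H(\delta\theta-n\theta\beta_H)=-\frac{2\pi}n\,\delta T_H\,\delta A_H . \tag{17}
$$

To evaluate $\Omega$ at the AdS boundary, put $\Pi=\dot\phi$ and $h=H^2$. Then
$$
h\dot\Pi=\frac{k\phi^3}{r^2}-(W-2h)\Pi,\qquad \dot h=W-\Big(n+1+\frac{\Pi^2}{r^2}\Big)h,
$$
$$
(\log\sigma)^{\textstyle\cdot}=\frac{\Pi^2}{r^2},\qquad \dot U=q\sigma r^{1-n}, \tag{18}
$$
and $\Pi=O(1/r)$ by (11). This system is analytic in $1/r$. At $r=\infty$, its linear part in $(\Pi,h-1)$ is $\mathrm{diag}(1-n,-1-n)$. Convergence is therefore exponential in $\log r$, locally uniformly even for complex data. It follows that $\phi_0$, $\mu$ and the normalization of $\sigma$ are analytic in the horizon data, and that these limits may be differentiated.

Take a variation with $\delta\phi_0=\delta\sigma(\infty)=0$, for the moment at fixed $r$, and let $\epsilon>0$ be arbitrarily small. In the linearization of (18), $\delta\phi$ sources $(\delta\Pi,\delta h)$ with coefficients $O(r^{-2})$, and $\delta q$ with coefficients $O(r^{-2n})$. Also $\delta\phi=-\int_r^\infty\delta\Pi\,d\log r$. Starting from $\delta\phi=O(1)$, each iteration gains almost two powers of $r$, until
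$$
\delta\phi,\ \delta\Pi=O(r^{1-n+\epsilon}).
$$
The equations for $h$ and $\sigma$ then give
$$
\delta h=O(r^{-n-1+\epsilon}),\qquad \delta\log\sigma=O(r^{-n-2+\epsilon}).
$$
Since $d\tau=\sigma r^ndr$, the variation of $\tau$ at fixed $r$ is bounded.

Returning to fixed $\tau$, we find that $\beta,a,x$ are $O(r^{-n-1+\epsilon})$, while $\delta u,y$ are $O(r^{-n+\epsilon})$. As $S=O(r^{n+1})$, the only term of $\Omega$ which survives at infinity is $\delta E\,\delta(r^nU)\to\delta q\,\delta\mu$. Together with (17), this gives
$$
\frac{8\pi}n\left(\tfrac14\,\delta T_H\,\delta A_H+\delta\Phi\,\delta Q_e\right)=\int_0^\infty\Omega'\,d\rho\ \ge0. \tag{19}
$$

Equality holds only if $\delta r_H=\delta\phi_H=\delta q=0$. This is also true on the Abelian background. There $\Omega'\equiv0$ gives $x=y=\delta E=0$, so $\beta$ and $r\,\delta u$ are constant, and both vanish at infinity.

**Existence, uniqueness and thermodynamics.–** Fix $q$ and $r_H>r_e$. Let $I$ be the open set of values of $\phi_H$ which give AdS black branes. By (19), $\partial\phi_0/\partial\phi_H\ne0$ on $I$.

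The map $\phi_H\mapsto\phi_0$ is also proper. Indeed, take a sequence in $I$ with $|\phi_0|\le C$, and pass to a subsequence along which $\phi_H$ converges. The limit cannot have $W_H=0$: since $E_H^2<n+1$, this would require $u_H\neq0$, and nearby data would not be global. The limit is global, because non-global data form an open set. It satisfies $|\phi|\le C$, so it is not Lifshitz. Hence it lies in $I$.

Each component of $I$ is therefore mapped bijectively onto the real line. But $\phi_0=0$ only if $\phi_H=0$, so there is a single component,
$$
I=(-r_Hu_*,\,r_Hu_*).
$$
By scale invariance, $u_*$ depends only on $E_H$. We conclude that $(A_H,q,\phi_0)$ are global analytic coordinates on the space of AdS black branes. They range over the convex domain $A_H>|q|/\sqrt{n+1}$.

For variations at fixed $r$, Eqs. (1) imply
$$
\left(\sigma\,\delta m-2N\sigma r^{n-2}\phi_r\,\delta\phi-2U\delta q\right)_r=0.
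$$
At the horizon the bracket equals $(4\pi/n)T_H\delta A_H$. When $\delta\phi_0=0$, its second term vanishes at infinity by the estimates above. Thus
$$
\delta m\to\frac{4\pi}nT_H\,\delta A_H+2\mu\,\delta q,
$$
locally uniformly in the parameters.

Although $m$ itself may diverge, the difference of $m$ between two branes with the same $w_0$ therefore has a finite limit. Multiplying it by $n/16\pi G$, as in [1], defines $M$ up to a function of $w_0$ and gives the first law. Inequality (7) follows from (19), and says that the Hessian of $M$ is positive definite. This proves (B).

In particular, $T_H$ increases strictly with $r_H$ at fixed $q$ and $\phi_0$. Since $4\pi T_H\le r_HW_H$, it tends to zero as $r_H\to r_e$, including the case $r_e=0$. As $r_H\to\infty$, we have $(u_H,E_H)\to(0,0)$. The ratio $T_H/r_H$ is a continuous function of these two variables, so it tends to $(n+1)/4\pi$. Every positive temperature thus occurs exactly once.

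At fixed $T_H$ and $\phi_0$, the potential $\mu$ is odd in $q$ and has positive derivative by (7). Suppose that it stayed bounded as $q\to\infty$. In this limit $r_H\to\infty$, and $u\to0$ uniformly. From (5) and (11),
$$
\dot h+(n+1)h\ge(n+1)\left(1-(r_H/r)^{2n}\right)-ku^4,
$$
so $H$ is bounded below for $r\ge2r_H$. There $\phi_r=P/H=O(\phi_0^2/r^2)$, whence $\sigma(2r_H)\to1$.

It follows that $\mu=q\int\sigma r^{-n}dr\ge cE_Hr_H$ for some $c>0$. Then $E_H\to0$, and so $T_H\to\infty$, a contradiction. Every value of $\mu$ therefore occurs exactly once. Analyticity follows from the inverse function theorem, and (A) is proved.

**Black branes with Lifshitz asymptotics.–** The endpoint $u_H=u_*$ is a limit of global data. As above, it has $W_H>0$ and is global. It does not lie in the open set of AdS data, so it is asymptotically Lifshitz. To complete (C), we must show that no other $u_H>0$ has this property.

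Take any Lifshitz solution and vary $\phi_H$ at fixed $r_H$ and $q$. We claim that this curve of data crosses the stable manifold of the saddle transversally.

If it did not, the variation of $(u,P,j)$ at fixed $r$ would decay. Since $\delta E=0$ at fixed $r$, the eigenvalues found above show that it would be $O(r^{-n-z+\epsilon})$. We can normalize $t$ along the family so that $\delta\log\sigma$ decays at the same rate. Both $S$ and $\dot\tau$ grow like $r^{n+z}$, so $\delta\tau=O(r^\epsilon)$.

At fixed $\tau$, the quantities $\beta,a,x,y,\delta u$ are then all $O(r^{-n-z+\epsilon})$. Furthermore,
$$
\delta E\,\delta(r^nU)=-nq\beta(\delta U+nU\beta),
$$
where $U=O(r^z)$ and $\delta U=-2nq\int r^{-2n}\beta\,d\tau$ is bounded. Hence $\Omega(\infty)=0$. But $\Omega(0)=0$ by (17), so (16) forces $\delta\phi_H=0$. This contradiction proves the claim.

Data on the two sides of a Lifshitz value therefore leave the saddle along opposite branches of its unstable manifold. Those which follow the domain wall enter the basin of the AdS sink. Every Lifshitz value is thus an endpoint of $I$, and (C) follows.

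**The low temperature limit.–** We fix $q$ and $\phi_0>0$. By the results above, $T_H\to0$ is equivalent to $r_H\to r_e$.

For $q=0$, we have $\phi_0/r_H\to\infty$, so $u_H$ increases to $u_*$. The solution follows the Lifshitz black brane, stays near the saddle for a long range of $r$, and leaves along the domain wall.

Let $r_1$ be the radius at which it crosses a fixed section transverse to the domain wall. Then $\phi_0/r_1$ and $\sigma(r_1)$ have positive finite limits. For $r<r_1$, hyperbolicity gives uniform constants $C,b>0$ such that
$$
\left|\phi_r^2-(z-1)\right|\le C\left[(r_H/r)^b+(r/r_1)^b\right].
$$
We integrate $(\log\sigma)^{\textstyle\cdot}=\phi_r^2$ and use dominated convergence at each end of the interval. This shows that $\sigma_H(r_1/r_H)^{z-1}$ has a positive finite limit. So does $W_H$. Therefore $T_H\simeq\mathrm{const}\cdot\phi_0(r_H/\phi_0)^z$, which is (8).

For $q>0$, the relation
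$$
W_H+\tfrac12ku_H^4=(n+1)\left(1-A_e^2/A_H^2\right) \tag{20}
$$
shows that $u_H\to0$ and $W_H\to0$. On bounded intervals of $\rho$, the solution thus tends to the $AdS_2\times R^n$ geometry found above.

Fix a small $\epsilon>0$, and let $\rho_1$ be the point where $r=r_1=(1+\epsilon)r_e$. Then $\rho_1\to\infty$ as $T_H\to0$. On $(0,\rho_1)$, the quantities $W$, $u^4$, $P^2$ and $H$ are $O(\epsilon)$, by the definition of $W$ and by (11) and (5). Equation (2) then gives
$$
S''=\left(K_0^2+O(\epsilon)\right)S,\qquad K_-\coth K_-\rho\le K\le K_+\coth K_+\rho, \tag{21}
$$
with $K_\pm=K_0+O(\epsilon)$.

We next show that $\phi(\rho_1)$ and $S(\rho_1)$ stay away from zero and infinity as $T_H\to0$. The values of $(u,E,H,P,K)$ at $\rho_1$ lie in a compact set. Any limit point of these values generates a bounded forward orbit with $\phi\le\phi_0$.

- If $u>0$ on this orbit, the earlier convergence argument applies. The orbit ends at the AdS point, since $\phi$ is bounded.
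- If $u=0$, then $W\ge W(r_1)>0$ keeps $H$ away from zero at large $\rho$. The orbit again ends at the AdS point.

By continuity at the sink, the limit orbit has $\phi(\infty)=\phi_0$, which excludes the second case. For the same reason, $S(\rho_1)=r_1^{n+1}\exp(-\int_{\rho_1}^\infty\ell\,d\rho)$ has a positive finite limit along the subsequence. This gives the required bounds.

Since $S'(0)=2\pi T_HA_H$, Eq. (21) now yields
$$
|\log T_H|=\left(K_0+O(\epsilon)\right)\rho_1+O_\epsilon(1), \tag{22}
$$
where $O_\epsilon(1)$ is bounded as $T_H\to0$ at fixed $\epsilon$.

To follow the magnetic potential through the throat, we write (4) as
$$
\phi'=\frac{kr^2}S\int_0^\rho\frac{S\phi^3}{r^4}\,d\tilde\rho .
$$
As $\phi$ increases and $K\ge K_-$, on $(0,\rho_1)$ we have
$$
\phi'\le\left(1+O(\epsilon)\right)\frac{k\phi^3}{K_0r_e^2}. \tag{23}
$$
On the other hand, $(\log\phi)'=Ru=O(\epsilon^{1/4})$. For $\rho\ge2\epsilon^{-1/8}$, keep only the last stretch of the integral, of length $\epsilon^{-1/8}$. By (21), this gives the reverse of (23) with the factor $1-O(\epsilon^{1/8})$. Integrating both bounds,
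$$
u_H^{-2}=\frac{2k}{K_0}\left(1+O(\epsilon^{1/8})\right)\rho_1+O_\epsilon(1).
$$
We compare with (22), and let first $T_H\to0$ and then $\epsilon\to0$. The result is
$$
u_H^2\,|\log T_H|\to\frac{n(n+1)}{2k}, \tag{24}
$$
which is the first relation in (9).

It remains to show that $W_H$ is negligible in (20). The interval $0\le\rho\le1/u_H$ lies inside $(0,\rho_1)$. On it, (23) gives $u\le2u_H$ and $P=O(u_H^3)$, while (21) gives $\ell\ge1$. Hence
$$
W'\ge-Cu_H^6,\qquad H'\ge H-Cu_H^6 .
$$
The first inequality and $(SH)'=SW$ imply $H(1)\ge cW_H-Cu_H^6$. If $W_H/u_H^6$ were unbounded, the second would give $H(1/u_H)\ge u_H^6e^{1/u_H-1}$ along a subsequence. This contradicts $H<1$.

Thus $W_H=O(u_H^6)$, and (20), (24) give
$$
\frac{A_H}{A_e}-1\simeq\frac{ku_H^4}{4(n+1)}\simeq\frac{n^2(n+1)}{16k\log^2T_H}.
$$
This is the second relation in (9), and the proof of (D) is complete.

**Conclusions.–** The EYM branes of [1] exist in every dimension $d\ge4$, for all temperatures, charges and boundary magnetic fields, and these data determine them uniquely. By (7), the heat capacities at fixed charge and at fixed potential are positive, as is the electric susceptibility. Within this ansatz there is no phase transition at positive temperature in either ensemble. The Lifshitz branes conjectured in [1] exist, and form the boundary of the AdS family.

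The low temperature results refine the description of the extremal limit in [1]. As observed there, no $AdS_2\times R^{d-2}$ solution has $w\ne0$. Charged branes nevertheless approach this geometry near the horizon, because $w_H$ tends to zero logarithmically. Their entropy is not differentiable at $T_H=0$. Logarithmic running in a near-extremal throat was found earlier for baryonic black branes [9].

We have not treated the Chern–Simons term of [1] or the full $SO(d+1)$ ansatz. In both cases the electric and magnetic potentials couple directly, and the monotonicity of $w$ used above can fail. Stability against time dependent or inhomogeneous perturbations is also left open.
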